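\documentclass[a4paper,11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Polyhedral surfaces without diagonals in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical example by Cs\'asz\'ar (1949) is a polyhedral torus in $\R^3$
\emph{without diagonals}, that is, any two of its vertices are joined by an edge.
Besides the tetrahedron, no further such surface is known in $\R^3$,
whereas in $\R^5$ every triangulated surface can be realized.
In this article, we show that four dimensions suffice for an infinite family:
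for every $t \ge 1$ there is a polyhedral surface without diagonals on $2^t+2$ vertices in $\R^4$.
For $t \ge 2$ these surfaces are non-orientable,
so both the number of vertices and the dimension are optimal.
Moreover, we construct orientable polyhedral surfaces in $\R^4$
with $n$ vertices and genus $n^2/16-O(n)$,
which is asymptotically three quarters of the upper bound from Euler's formula.
Both constructions replace a vertex by a small copy of the trigonometric moment curve.
\end{abstract}

\section{Introduction}

A \emph{triangulated surface} is a finite connected simplicial complex
in which the link of every vertex is a cycle.
A \emph{realization} in $\R^d$ assigns a point to each vertex
such that the piecewise linear extension to the whole complex is injective.
In other words, edges are straight, triangles are flat, and there are no self-intersections.
We call the result a \emph{polyhedral surface}.

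A triangulated surface with $n$ vertices and Euler characteristic $\chi$ has $3(n-\chi)$ edges,
and therefore
\begin{equation}\label{eq:heawood}
2-\chi \le \frac{(n-3)(n-4)}{6}.
\end{equation}
Equality holds if and only if any two vertices are adjacent.
Such a triangulation is called \emph{neighborly},
and a realization of it is a \emph{polyhedral surface without diagonals}.
The existence of the abstract triangulations is part of the Map Color Theorem of Ringel and Youngs.

\begin{theorem}[{\cite{Ringel1974}}]
For $n \ge 4$, a neighborly triangulated surface on $n$ vertices exists if and only if $n \equiv 0,1 \pmod 3$.
An orientable one exists if and only if $n \equiv 0,3,4,7 \pmod{12}$.
\end{theorem}

Much less is known about which of these triangulations can be realized in small dimensions.

\subsection{Three dimensions}

Since closed surfaces in $\R^3$ are orientable, the first candidates are $n=4,7,12$.
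The first two are realized by the tetrahedron and by Cs\'asz\'ar's torus \cite{Csaszar1949}.
For $n=12$ there are 59 orientable types \cite{ABS1996}.
Bokowski and Guedes de Oliveira \cite{BG2000} used oriented matroids to show that one of them is not realizable,
and Schewe \cite{Schewe2010} excluded all 59 with a SAT solver.
Very recently, a computer-assisted proof was also announced for the dual statement
that no polyhedron has twelve pairwise adjacent faces \cite{Twelve2026}.

A quantitative version of the problem asks for the largest genus
of a polyhedral surface with $n$ vertices.
By \eqref{eq:heawood}, an orientable surface has genus at most $(n-3)(n-4)/12$.
McMullen, Schulz, and Wills \cite{MSW1983} constructed surfaces in $\R^3$
whose genus is of order $n \log n$.
We refer to Ziegler \cite{Ziegler2008} for a second construction of this order and for further background.

\subsection{Higher dimensions}

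In $\R^5$ the problem disappears, since any choice of points in general position is a realization.
Dimension four is thus the last in which there is a geometric obstruction:
two triangles may still cross in an interior point, and such a crossing survives small perturbations.
It is also the first dimension in which non-orientable surfaces can be embedded.
For instance, the neighborly triangulation of the projective plane on six vertices
is realized in a Schlegel diagram of the 5-simplex.
We are not aware of a published infinite family of surfaces without diagonals in $\R^4$,
nor of a published construction in $\R^4$ that improves on the order $n\log n$.

\section{Our results}

In this article we show that Cs\'asz\'ar's problem has infinitely many solutions in $\R^4$.

\begin{theorem}\label{thm:neighborly}
For every integer $t \ge 1$ there is a polyhedral surface without diagonals in $\R^4$
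with $n = 2^t+2$ vertices.
For $t\ge2$ it is non-orientable and has genus $(n-3)(n-4)/6$.
\end{theorem}

The theorem covers the non-orientable surfaces of genus $1, 7, 35, 155, \ldots$
By \eqref{eq:heawood}, none of them has a triangulation with fewer vertices,
and none of them embeds in a space of smaller dimension.

For orientable surfaces we do not reach the bound \eqref{eq:heawood},
but we come asymptotically within a factor of $3/4$.

\begin{theorem}\label{thm:orientable}
For every $n \ge 10$ with $n \equiv 2 \pmod 8$ there is an orientable polyhedral surface in $\R^4$
with $n$ vertices and genus $(n-2)(n-8)/16$.
\end{theorem}

Subdividing at most seven triangles gives genus $n^2/16-O(n)$ for all $n \ge 10$.

\medskip

The proofs are self-contained and use no computer assistance.
In Section~\ref{sec:framework} we show that a vertex with a suitable link
can be replaced by a small cluster of new vertices which carries quadratically many triangles.
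Theorem~\ref{thm:neighborly} follows by iterating this replacement (Section~\ref{sec:neighborly}),
and Theorem~\ref{thm:orientable} by applying it once with other triangles (Section~\ref{sec:orientable}).

The combinatorial step behind Theorem~\ref{thm:neighborly} is not new.
It corresponds to the doubling of line arrangements with the maximum number of triangles,
see Forge and Ram\'irez Alfons\'in \cite{FRA1998}.
The connection between such arrangements and neighborly surfaces
is due to Bokowski, Roudneff, and Strempel \cite{BRS1997}.
The zigzag paths in the links are those of Walecki,
which Ellingham and Stephens \cite{ES2007} used for non-orientable embeddings of complete graphs.
Choosing triangles by the sum of their indices goes back to F\"uredi and Pal\'asti \cite{FP1984}.
Our contribution is the realization in $\R^4$ and its use for the two families.

\section{Preliminaries}\label{sec:prelim}

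We identify $\R^4$ with $\C^2$ and write points as pairs $(x,y)$ of complex numbers.
Angles are measured in full turns, and we abbreviate $e(\theta) = \exp(2\pi i \theta)$.
To verify a realization we use the following standard criterion.

\begin{lemma}\label{lem:criterion}
A placement of the vertices of a simplicial complex is a realization
if $\conv(\sigma) \cap \conv(\tau) = \emptyset$ holds for all disjoint faces $\sigma$ and $\tau$.
\end{lemma}

\begin{proof}
Suppose that two distinct points of the complex have the same image,
and subtract their vectors of barycentric coordinates.
The positive and the negative part of the difference have the same nonzero sum,
and their supports are disjoint faces.
After dividing by this sum, they describe a common point of the two convex hulls.
\end{proof}

\subsection{Chords of the moment curve}

The new vertices will lie on a scaled copy of the curve
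\[
\gamma(u) = \bigl(u-1,\, -(u-1)^2\bigr), \qquad |u|=1,
\]
which is an affine image of the trigonometric moment curve $u \mapsto (u,u^2)$.
Every point of the unit circle satisfies
\begin{equation}\label{eq:direction}
-(u-1)^2 = |u-1|^2\, u .
\end{equation}
The next lemma shows that all chords of $\gamma$ with a common first coordinate
pass through one circle in the second coordinate.

\begin{lemma}\label{lem:chord}
Let $|u|=|u'|=1$, let $0\le\lambda\le1$, and let $z=(1-\lambda)u+\lambda u'$. Then
\[
(1-\lambda)\gamma(u)+\lambda\gamma(u') = \bigl(z-1,\; -(z-1)^2 + (1-|z|^2)\,uu'\bigr).
\]
\end{lemma}

\begin{proof}
The second coordinate on the left-hand side equals $-(z-1)^2-\lambda(1-\lambda)(u-u')^2$.
The statement follows from $(u-u')^2=-|u-u'|^2\,uu'$
and $\lambda(1-\lambda)|u-u'|^2 = 1-|z|^2$.
\end{proof}

\subsection{Rays leaving a circle}

For $|\varphi-s|<1/4$, the ray
\[
R(s,\varphi)=\{e(s)+\mu\, e(\varphi) : \mu \ge 0\}
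\]
starts on the unit circle and points outwards.
Two such rays are disjoint if their directions are ordered like their starting points.

\begin{lemma}\label{lem:rays}
Let $|\varphi-s|<1/4$ and $|\varphi'-s'|<1/4$.
If $s<s'<s+1$ and $\varphi \le \varphi' \le \varphi+1$,
then $R(s,\varphi)$ and $R(s',\varphi')$ are disjoint.
\end{lemma}

\begin{proof}
Along each ray the modulus increases strictly, starting from~$1$.
Fix $\rho \ge 1$. The point of modulus $\rho$ on $R(s,\varphi)$ is $\rho\, e(\Phi(s,\varphi))$, where
\[
\Phi(s,\varphi) = \varphi + \frac{1}{2\pi}\arcsin\frac{\sin 2\pi(s-\varphi)}{\rho}.
\]
On the convex region $|\varphi-s|<1/4$ we have
\[
\frac{\partial\Phi}{\partial s}
= \frac{\cos 2\pi(s-\varphi)}{\sqrt{\rho^2-\sin^2 2\pi(s-\varphi)}} \in (0,1]
\qquad\text{and}\qquad
\frac{\partial\Phi}{\partial \varphi} = 1-\frac{\partial\Phi}{\partial s} \ge 0 .
\]
Hence $\Phi(s,\varphi)<\Phi(s',\varphi')<\Phi(s+1,\varphi+1)=\Phi(s,\varphi)+1$,
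so the two points of modulus $\rho$ are distinct.
\end{proof}

\section{The replacement framework}\label{sec:framework}

Let $m \ge 3$. We consider $2m$ vertices $v_k$ and $w_j$, whose indices are taken modulo $m$,
and two strictly increasing sequences $(\varphi_k)_{k\in\Z}$ and $(\theta_j)_{j\in\Z}$ with
\begin{equation}\label{eq:sequences}
\varphi_{k+m}=\varphi_k+1, \qquad \theta_{j+m}=\theta_j+1, \qquad \varphi_{k+1}-\varphi_k<\tfrac12
\end{equation}
for all $j$ and $k$.

\begin{definition}[Admissible triangles]\label{def:admissible}
The following triangles are \emph{admissible}:
\begin{enumerate}[(i)]
\item every triangle $\{w_a,v_k,v_{k+1}\}$;
\item every triangle $\{w_a,w_b,v_k\}$ given by integers $a<b<a+m$ and $k$ with
\[
|a+b-k| \le 1 \qquad\text{and}\qquad |\theta_a+\theta_b-\varphi_k|<\tfrac14 .
\]
\end{enumerate}
\end{definition}

The conditions in (ii) are preserved when $(a,b,k)$ is replaced by $(b,a+m,k+m)$.
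Hence they do not depend on the integers $a<b<a+m$ that we choose to represent the edge $w_aw_b$.

\begin{proposition}\label{prop:replacement}
Let $K$ be a simplicial complex which contains the triangles $\{o,v_k,v_{k+1}\}$ for all $k$,
but none of the vertices $w_j$.
Suppose that $K$ is realized in $\C^2$ with
\[
o=(0,0) \qquad\text{and}\qquad v_k=(x_k,\,r_k\, e(\varphi_k)), \quad x_k\in\C,\ r_k>0 .
\]
Let $K'$ be obtained from $K$ by deleting all faces that contain $o$
and adding an arbitrary family of admissible triangles together with their faces.
Then, for every sufficiently small $\eps>0$, we obtain a realization of $K'$
by keeping the old vertices and placing
\[
w_j=\bigl(\eps(u_j-1),\,-\eps^2(u_j-1)^2\bigr), \qquad u_j=e(\theta_j).
\]
\end{proposition}

\begin{proof}
We call the vertices $w_j$ \emph{new}.
Since $K'$ is finite, by Lemma~\ref{lem:criterion} it suffices to fix two disjoint faces $\sigma,\tau$ of $K'$
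and to show that their convex hulls are disjoint for all small~$\eps$.

First assume that at most one of the two faces contains a new vertex.
If we replace all new vertices by $o$, then $\sigma$ and $\tau$ become disjoint faces of $K$.
Their convex hulls are compact and disjoint.
As all new vertices tend to $o$ for $\eps\to0$, the claim follows.

Now assume that both faces contain a new vertex, so that each lies in an admissible triangle.
Suppose towards a contradiction that their convex hulls meet for a sequence $\eps\to0$.
We apply the linear map $(x,y)\mapsto(x/\eps,y/\eps^2)$ and pass to homogeneous coordinates in $\C^2\times\R$.
Up to positive factors, the vertices $w_j$ and $v_k$ are then represented by
\[
\hat w_j=(\gamma(u_j),1) \qquad\text{and}\qquad (\eps x_k,\,r_k e(\varphi_k),\,\eps^2),
\]
and the latter vector tends to $\hat v_k=(0,\,r_k e(\varphi_k),\,0)$.
A common point of the two hulls gives a linear relation among these vectors with nonnegative coefficients on both sides.
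We normalize the sum of all coefficients to~$1$ and pass to a convergent subsequence.
This yields
\begin{equation}\label{eq:limit}
\sum_{p\in\sigma}\lambda_p\,\hat p=\sum_{p\in\tau}\lambda_p\,\hat p,
\qquad \lambda_p\ge0, \qquad \sum_{p\in\sigma\cup\tau}\lambda_p=1 .
\end{equation}
By the last coordinate, the coefficients of the new vertices have the same sum $\Lambda$ on both sides.

Suppose that $\Lambda=0$.
Each of $\sigma$ and $\tau$ contains at most two of the vertices $v_k$, and if it contains two, they are consecutive.
By \eqref{eq:sequences}, two consecutive vectors $e(\varphi_k)$ and $e(\varphi_{k+1})$ are linearly independent over $\R$,
and the cone spanned by them contains no other $e(\varphi_l)$.
Since $\sigma$ and $\tau$ are disjoint, the two sides of \eqref{eq:limit} lie in cones that meet only in the origin.
Hence all coefficients vanish, a contradiction.

Thus $\Lambda>0$, and we divide \eqref{eq:limit} by $\Lambda$.
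The first coordinate shows that the sets $\conv\{u_j: w_j\in\sigma\}$ and $\conv\{u_j: w_j\in\tau\}$
have a common point $z$.
Each of them is a point or a chord of the unit circle, and they have no endpoint in common.
Therefore they are two crossing chords and $|z|<1$.
In particular, we have
\[
\sigma\subseteq\{w_a,w_b,v_k\} \qquad\text{and}\qquad \tau\subseteq\{w_c,w_d,v_l\}
\]
for two triangles of type (ii), where we may choose the representatives with $a<c<b<d<a+m$.
It follows that $a+b+2\le c+d\le a+b+m-2$, and so $k\le l\le k+m$.
Writing $s=\theta_a+\theta_b$ and $s'=\theta_c+\theta_d$, we have
\[
s<s'<s+1 \qquad\text{and}\qquad \varphi_k\le\varphi_l\le\varphi_k+1 .
\]
By Lemma~\ref{lem:chord}, the second coordinate of \eqref{eq:limit} reads
\[
-(z-1)^2+(1-|z|^2)\,e(s)+\mu\,e(\varphi_k)=-(z-1)^2+(1-|z|^2)\,e(s')+\mu'\,e(\varphi_l)
\]
for some $\mu,\mu'\ge0$.
We cancel the first term and divide by $1-|z|^2$.
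This shows that the rays $R(s,\varphi_k)$ and $R(s',\varphi_l)$ meet, which contradicts Lemma~\ref{lem:rays}.
\end{proof}

\section{Surfaces without diagonals}\label{sec:neighborly}

For the proof of Theorem~\ref{thm:neighborly},
we first describe the doubling step for abstract surfaces and then show that it can be iterated geometrically.

\subsection{The doubling step}

Let $m\ge3$ be odd, let $S$ be a neighborly triangulated surface on $m+1$ vertices,
and let $o$ be a vertex of $S$ with link $v_1,\ldots,v_m$.
We obtain $S'$ from $S$ by deleting all faces that contain $o$ and adding the triangles
\begin{align}
&\{w_a,w_b,v_{a+b}\},\quad \{w_a,w_b,v_{a+b+1}\} && \text{for all distinct } a,b\in\Z_m, \label{eq:first}\\
&\{w_a,v_{2a},v_{2a+1}\} && \text{for all } a\in\Z_m. \label{eq:second}
\end{align}

\begin{lemma}\label{lem:doubling}
The complex $S'$ is a neighborly triangulated surface on $2m$ vertices.
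The link of $w_0$ is the cycle $v_1,w_1,v_2,w_2,\ldots,w_{m-1},v_m$.
\end{lemma}

\begin{proof}
In the link of $w_a$, the triangles \eqref{eq:first} contribute the path
\[
v_{2a+1},\,w_{a+1},\,v_{2a+2},\,w_{a+2},\,\ldots,\,w_{a+m-1},\,v_{2a+m}=v_{2a},
\]
and the triangle \eqref{eq:second} closes it to a cycle through all other vertices.

Next we consider the link of $v_k$.
Since $m$ is odd, there are unique $p,q\in\Z_m$ with $2p=k$ and $2q=k-1$, and $q=p+\frac{m-1}{2}$.
The triangles \eqref{eq:first} contribute the $m-1$ edges $w_aw_b$ with $a+b\in\{k-1,k\}$.
These are precisely the edges of the path with index sequence
\[
p,\ p-1,\ p+1,\ p-2,\ p+2,\ \ldots,\ p-\tfrac{m-1}{2},\ p+\tfrac{m-1}{2},
\]
which leads from $w_p$ to $w_q$ and visits all new vertices.
The triangles \eqref{eq:second} contribute the edges $v_{k+1}w_p$ and $w_qv_{k-1}$.
Hence the link of $v_k$ in $S'$ arises from its link in $S$
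by replacing the path $v_{k+1},o,v_{k-1}$ with a path through all new vertices.
It is again a cycle through all other vertices.
\end{proof}

\subsection{The realization}

For odd $m\ge3$ we define
\begin{equation}\label{eq:angles}
h=\frac{2}{3(m-1)}\le\frac13
\qquad\text{and}\qquad
\varphi_k=\frac16+(k-1)h \quad\text{for } k=1,\ldots,m,
\end{equation}
and we extend the sequence by $\varphi_{k+m}=\varphi_k+1$.
The angles $\varphi_1,\ldots,\varphi_m$ are equally spaced from $1/6$ to $5/6$.
All gaps of the extended sequence are at most $1/3$, so it satisfies \eqref{eq:sequences}.

\begin{proof}[Proof of Theorem~\ref{thm:neighborly}]
We show the following statement by induction on $t\ge1$, where $m=2^t+1$:
There is a neighborly surface $S$ on $m+1$ vertices, realized in $\C^2$,
with a vertex $o$ at the origin and link $v_1,\ldots,v_m$,
such that the second coordinate of each $v_k$ is a positive multiple of $e(\varphi_k)$.

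For $t=1$ we take the boundary of the tetrahedron spanned by the origin and the points
\[
v_1=(1,e(1/6)),\qquad v_2=(0,e(1/2)),\qquad v_3=(0,e(5/6)),
\]
which are linearly independent over $\R$.

For the induction step, let $S'$ be as in Lemma~\ref{lem:doubling}. We choose
\[
\theta_0=0 \qquad\text{and}\qquad \theta_j=\frac16+\Bigl(j-\frac12\Bigr)h \quad\text{for } j=1,\ldots,m-1,
\]
and extend by $\theta_{j+m}=\theta_j+1$.
The triangles \eqref{eq:second} are admissible of type (i).
To see that the triangles \eqref{eq:first} are admissible of type (ii),
let $0\le a<b\le m-1$ and $k\in\{a+b,a+b+1\}$, so that $1\le k\le2m-2$.
We evaluate $\Delta=\theta_a+\theta_b-\varphi_k$ in three cases.
\begin{itemize}
\item
If $a=0$, then $k\le m$ and $\Delta=\pm h/2$.
\item
If $a\ge1$ and $k\le m$, then $\theta_a+\theta_b=\frac13+(a+b-1)h$.
Hence $\Delta=\frac16+(a+b-k)h$, which is $\frac16$ or $\frac16-h$.
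\item
If $a\ge1$ and $k>m$, then $\varphi_k=\frac76+(k-m-1)h=\frac12+(k-2)h$.
Hence $\Delta=-\frac16+(a+b-k+1)h$, which is $-\frac16+h$ or $-\frac16$.
\end{itemize}
In all cases $|\Delta|\le1/6<1/4$, and Proposition~\ref{prop:replacement} gives a realization of $S'$.

In this realization $w_0$ lies at the origin because $u_0=1$.
The vertices $v_k$ have not moved, and by \eqref{eq:direction}
the second coordinate of $w_j$ is a positive multiple of $e(\theta_j)$ for $j=1,\ldots,m-1$.
By Lemma~\ref{lem:doubling}, the angles along the link of $w_0$ are therefore
\[
\varphi_1,\ \theta_1,\ \varphi_2,\ \theta_2,\ \ldots,\ \theta_{m-1},\ \varphi_m .
\]
These $2m-1=2^{t+1}+1$ angles are equally spaced from $1/6$ to $5/6$,
so they are the angles \eqref{eq:angles} for $2m-1$.
This completes the induction, with $w_0$ in the role of $o$.

Finally, a neighborly surface on $n=2^t+2$ vertices has $2-\chi=(n-3)(n-4)/6$.
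For $t\ge2$ the factor $n-3$ is odd and $n-4\equiv2\pmod4$.
Hence $\chi$ is odd, and the surface is non-orientable of genus $2-\chi$.
\end{proof}

\section{Orientable surfaces}\label{sec:orientable}

Definition~\ref{def:admissible} offers three vertices $v_k$ for each edge $w_aw_b$.
In Section~\ref{sec:neighborly} we used two consecutive ones.
We now use the two outer ones, so that every link consists of two interleaved strands.

Let $m\ge5$ with $m\equiv1\pmod4$, and let $Z$ be the complex generated by the triangles
\begin{align}
&\{w_a,w_{a+d},v_{2a+d-1}\},\quad \{w_a,w_{a+d},v_{2a+d+1}\}
&& \text{for } a\in\Z_m,\ 2\le d\le m-2, \label{eq:third}\\
&\{w_a,v_{2a+1},v_{2a+2}\},\quad \{w_a,v_{2a-2},v_{2a-1}\}
&& \text{for } a\in\Z_m. \label{eq:fourth}
\end{align}
Each triangle in \eqref{eq:third} is listed twice, once for $(a,d)$ and once for $(a+d,m-d)$.

\begin{lemma}\label{lem:Z}
The complex $Z$ is an orientable triangulated surface with $2m$ vertices and genus $(m-1)(m-4)/4$.
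\end{lemma}

\begin{proof}
The map $w_a\mapsto w_{a+1}$, $v_k\mapsto v_{k+2}$ is an automorphism of $Z$.
Since $m$ is odd, it permutes the $w_a$ cyclically and the $v_k$ cyclically.
Hence it suffices to determine the links of $w_0$ and $v_0$.

In the link of $w_0$, the triangles \eqref{eq:third} contribute the two paths
\[
v_1,w_2,v_3,w_4,\ldots,w_{m-3},v_{m-2}
\qquad\text{and}\qquad
v_{m-1},w_{m-2},v_{m-3},\ldots,w_3,v_2 .
\]
The triangles \eqref{eq:fourth} contribute the edges $v_{m-2}v_{m-1}$ and $v_2v_1$,
which join the paths to a single cycle.

For the link of $v_0$, let $r=(m-1)/2$, which is even.
There are $2r$ pairs $\{a,b\}$ of distinct elements of $\Z_m$ with $a+b=\pm1$.
Two of them, namely $\{0,1\}$ and $\{0,-1\}$, have difference $\pm1$ and do not occur in \eqref{eq:third}.
The other $2r-2$ pairs form the two disjoint paths
\[
w_1,w_{-2},w_3,\ldots,w_{-r}
\qquad\text{and}\qquad
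w_{-1},w_2,w_{-3},\ldots,w_{r} .
\]
The triangles \eqref{eq:fourth} that contain $v_0$ are those with $a\in\{r,-1,1,-r\}$.
They contribute the paths $w_{-r},v_{-1},w_{-1}$ and $w_r,v_1,w_1$.
Again we obtain a single cycle.
Since $Z$ is connected, it is a triangulated surface.

Next we orient the triangles in \eqref{eq:third}.
For even $d$ we take the orientations
\[
(w_a,\,v_{2a+d-1},\,w_{a+d}) \qquad\text{and}\qquad (w_a,\,w_{a+d},\,v_{2a+d+1}),
\]
and for odd $d$ we take the opposite ones.
This is well defined, because passing from $(a,d)$ to $(a+d,m-d)$
exchanges the two vertices $w_a$ and $w_{a+d}$ and also changes the parity of~$d$.
The triangles in \eqref{eq:fourth} are oriented as
\[
(w_a,\,v_{2a+2},\,v_{2a+1}) \qquad\text{and}\qquad (w_a,\,v_{2a-2},\,v_{2a-1}).
\]
With these orientations the link of $w_0$ is a directed cycle, traversed in the order given above.
By symmetry the same holds for every $w_a$.
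Hence every edge with an endpoint $w_a$ receives opposite directions from its two triangles.
Each remaining edge has the form $v_kv_{k+1}$ and lies in one triangle of each of the two kinds in \eqref{eq:fourth},
which direct it oppositely as well.
Thus $Z$ is orientable.

There are $m(m-3)+2m=m(m-1)$ triangles, so $\chi=2m-m(m-1)/2$.
The genus is $1-\chi/2=(m-1)(m-4)/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orientable}]
Let $m=n/2$, and choose $\varphi_k=k/m$ and $\theta_j=j/m$.
Let $K$ be the disk formed by the triangles $\{o,v_k,v_{k+1}\}$,
realized as a flat regular $m$-gon with center $o=(0,0)$ and vertices $v_k=(0,e(k/m))$.
The triangles \eqref{eq:fourth} are admissible of type (i).
The triangles \eqref{eq:third} are admissible of type (ii), because $|\theta_a+\theta_b-\varphi_k|=1/m<1/4$.
Deleting $o$ from $K$ leaves only the cycle $v_1,\ldots,v_m$, which is contained in $Z$.
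Hence Proposition~\ref{prop:replacement} gives a realization of $Z$ in $\R^4$.
By Lemma~\ref{lem:Z}, it has $n$ vertices and genus $(m-1)(m-4)/4=(n-2)(n-8)/16$.
\end{proof}

\section{Discussion}

We have presented a replacement operation for complexes in $\R^4$
and used it to construct infinitely many polyhedral surfaces without diagonals.
Our method uses the fourth dimension in an essential way
and does not settle Cs\'asz\'ar's original problem in $\R^3$.

Two questions about $\R^4$ remain.
First, we do not know whether there are infinitely many \emph{orientable} surfaces without diagonals,
or whether the constant $1/16$ in Theorem~\ref{thm:orientable} can be raised to $1/12$.
The loss in our construction comes from the vertices $v_k$, which span only a cycle.
The links of $Z$ are not of the form that we maintain in Section~\ref{sec:neighborly},
so the step cannot be iterated as it stands.
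Second, it would be interesting to decide whether a surface without diagonals exists in $\R^4$
for every $n\ge4$ with $n\equiv0,1\pmod3$.
For small $n$, this question is accessible to the oriented matroid methods of \cite{BG2000,Schewe2010}, applied in rank~5.

\end{document}
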